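\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Normality and Commutators without Protomodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a semi-abelian category, a subobject $K$ of $A$ is a kernel if, and only if, $[A,K]\leq K$. We determine the pointed regular categories with finite coproducts in which this criterion is valid. Our main result is that a normal category with finite coproducts satisfies it exactly when it is ideal-determined and Hofmann's Axiom holds for abelian quotients. For varieties this is a Mal'cev condition. We settle the same question for the relative criterion of Hartl and Loiseau, and we show that the resulting classes of categories lie strictly between the semi-abelian and the ideal-determined ones.
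\end{abstract}

\section{Introduction}

Commutators detect normality in groups, in rings and in Lie algebras: a subalgebra $K$ of $A$ is a kernel precisely when it contains $[A,K]$. Mantovani and Metere \cite{MM} gave an intrinsic form to the commutator of Higgins \cite{Higgins}, and proved that this \emph{commutator criterion} holds in every semi-abelian category. They obtained one implication in ideal-determined unital categories. For the other they used Hofmann's Axiom, which is what separates semi-abelian categories \cite{JMT} from ideal-determined ones \cite{JMTU}.

Hartl and Loiseau \cite{HL} found the criterion independently, and went further in three ways. They showed that, in a semi-abelian category, the normal closure of $K$ is $K\vee[A,K]$, and that a \emph{relative criterion} holds: $K$ is a kernel in $H\vee K$ if, and only if, $[H,K]\leq K$. They also showed that the criterion singles out the semi-abelian categories among the finitely cocomplete homological ones. These are the strongest results known to us. All of them assume protomodularity, so they do not tell whether Hofmann's Axiom is needed, or whether it can simply be dropped.

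In this paper we show that neither is the case, and we find the condition that takes its place. We first work in an arbitrary pointed regular category with finite coproducts. There the criterion holds if, and only if, clots are kernels and
$$X\flat Y=Y\vee[X+Y,Y]$$
for all objects $X$ and $Y$ (Theorem \ref{general}). Then we move to normal categories, those in which every regular epimorphism is a cokernel. Our main result, Theorem \ref{main}, says that here the criterion holds if, and only if, the category is ideal-determined and satisfies Hofmann's Axiom \emph{for abelian quotients}. An equivalent form of the last condition is that
$$A=\Ker r\vee s(B)\vee[A,A]$$
for every split epimorphism $r\colon A\to B$ with section $s$. Without the term $[A,A]$, this would be protomodularity. Neither unitality, nor the Mal'cev property, nor exactness is assumed.

For varieties we translate the condition into identities (Theorem \ref{terms}), which extend those of Bourn and Janelidze \cite{BJ} for protomodularity. We also characterize the normal categories satisfying the relative criterion (Theorem \ref{relative}). Both criteria hold for BCK-algebras, whose category is neither unital nor exact. Finally we show that each of the implications
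$$\text{semi-abelian}\ \Rightarrow\ \text{relative criterion}\ \Rightarrow\ \text{criterion}\ \Rightarrow\ \text{ideal-determined}$$
between properties of normal categories is strict, already for Mal'cev varieties. In particular the theorem of \cite{MM} does not extend to all ideal-determined unital categories: there is a counterexample with four elements.

\section{Normalities}\label{sec:norm}

Throughout the paper, $\C$ is a pointed regular category with finite coproducts. For $f\colon A\to B$ and a subobject $K\leq A$, we write $f(K)$ for the regular image. The join $H\vee K$ of subobjects $h\colon H\to A$ and $k\colon K\to A$ is the image of the \emph{realization map} $[h,k]\colon H+K\to A$. Images preserve joins, and $f(K\cap f^{-1}(L))=f(K)\cap L$.

For a morphism $x\colon T\to A$, the notation $x\in K$ means that $x$ factors through $K$. Thus $y\in f(K)$ if, and only if, $yp=fx$ for some regular epimorphism $p$ and some $x\in K$. Since $xp\in K$ implies $x\in K$ for such a $p$, we leave $p$ out of the notation and say that $y=fx$ \emph{after a cover}.

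\subsection*{Kernels}
A subobject is a \emph{kernel} if it is of the form $\Ker f$ for some morphism $f$. The \emph{normal closure} of $K\leq A$ is the smallest kernel in $A$ containing $K$, when there is one.

\subsection*{Clots}
Let $X\flat Y$ be the kernel of $[1,0]\colon X+Y\to X$. We regard $X$, $Y$ and $X\flat Y$ as subobjects of $X+Y$, so that $Y\leq X\flat Y$. For a subobject $k\colon K\to A$ put
$$K^A=[1,k](A\flat K).$$
Then $K\leq K^A$, and $K$ is called a \emph{clot} when equality holds. The \emph{zero class} of a relation $R\leq A\times A$ is the subobject of those $a$ for which $(0,a)\in R$. The following facts are standard (see \cite{JMU}).

\begin{Lemma}\label{clots}\leavevmode
\begin{enumerate}
\item If $f\colon A\to B$ and $f(K)\leq L$, then $f(K^A)\leq L^B$.
\item Clots are exactly the zero classes of reflexive relations. Every kernel is a clot, and $K^A$ is the smallest clot containing $K$.
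\item $Y^{X+Y}=X\flat Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The induced morphism $A+K\to B+L$ is compatible with the maps $[1,0]$ and with the realization maps.

(2) The image $R_K$ of $\langle[1,0],[1,k]\rangle\colon A+K\to A\times A$ is a reflexive relation. Its zero class is $K^A$, because images are stable under pullback. If $R$ is any reflexive relation with zero class $K$, then $R_K\leq R$, whence $K^A\leq K$. This proves the first assertion, and shows that $K^A$ is a clot. It is the smallest one containing $K$ by (1). A kernel is the zero class of a kernel pair.

(3) The kernel $X\flat Y$ contains $Y$, hence $Y^{X+Y}$. Conversely, $i_X+1\colon X+Y\to(X+Y)+Y$ maps $X\flat Y$ into $(X+Y)\flat Y$, and its composite with the realization map is the identity.
\end{proof}

\section{Normal, subtractive and ideal-determined categories}

We shall refer to the following axioms.
\begin{itemize}
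\item[A1] Every regular epimorphism is the cokernel of its kernel.
\item[A2] The image of a kernel along a regular epimorphism is a kernel.
\item[A3] (Hofmann's Axiom) If $q\colon A\to B$ is a regular epimorphism, $\Ker q\leq K\leq A$, and $q(K)$ is a kernel in $B$, then $K$ is a kernel in $A$.
\end{itemize}
The category $\C$ is \emph{normal} \cite{ZJ10} if it satisfies A1, and \emph{ideal-determined} \cite{JMTU} if it satisfies A1 and A2. By \cite{JMT}, it is semi-abelian if, and only if, it satisfies all three. (Finite colimits are usually required in these definitions, but they follow from A1 and A2. Indeed, the coequalizer of a reflexive pair $(d,c)$ is the cokernel of the kernel $c(\Ker d)$, by the argument used in Proposition \ref{id} below.)

The category $\C$ is \emph{subtractive} \cite{ZJ05} if every relation $R\leq X\times Y$ satisfies
\begin{equation}\tag{S}
(x,y)\in R\ \text{ and }\ (x,0)\in R\quad\Longrightarrow\quad(0,y)\in R.
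\end{equation}
Passing to the opposite relation, we then also have
\begin{equation}\tag{S$'$}
(x,y)\in R\ \text{ and }\ (0,y)\in R\quad\Longrightarrow\quad(x,0)\in R.
\end{equation}
It suffices to check (S) for a reflexive relation and $x=y=1$, as one sees by pulling $R$ back along $x\times y$. A pointed variety is subtractive if, and only if, it has a term $s$ with $s(x,x)=0$ and $s(x,0)=x$.

We claim no novelty for the tools collected in this section. The second part of the next lemma is the split short five lemma for clots of Z.~Janelidze and Ursini \cite{JU}, and the first is close to the $3\times3$ lemmas of \cite{ZJ10}. We prove them in the form we need.

\begin{Lemma}\label{subtr}
Let $\C$ be subtractive, and let $r\colon A\to B$ have a section $s$.
\begin{enumerate}
\item Let $r'\colon A'\to B'$ have a section $s'$, and let $f\colon A\to A'$ and $g\colon B\to B'$ satisfy $r'f=gr$ and $fs=s'g$. If $f$ is a regular epimorphism, then $f(\Ker r)=\Ker r'$.
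\item The only clot in $A$ containing both $\Ker r$ and $s(B)$ is $A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Clearly $f(\Ker r)\leq\Ker r'$. Let $R$ be the image of $\langle r,f\rangle\colon A\to B\times A'$, and let $y\in\Ker r'$. After a cover, $y=fx$, so that $(rx,y)\in R$. Since $fsrx=s'r'y=0$, the element $srx$ shows that $(rx,0)\in R$. By (S) we get $(0,y)\in R$, which means that $y\in f(\Ker r)$.

(2) Let such a clot be the zero class of the reflexive relation $R$. Put $T=(1\times r)(R)\leq A\times B$, and let $a\in A$. From $(a,a)\in R$ and $(0,sra)\in R$ we get $(a,ra)\in T$ and $(0,ra)\in T$. Hence $(a,0)\in T$ by (S$'$). After a cover, there is $b$ with $(a,b)\in R$ and $rb=0$. Then $(0,b)\in R$, and (S$'$) gives $(a,0)\in R$. Together with $(a,a)\in R$, this yields $(0,a)\in R$ by (S).
\end{proof}

A coproduct of regular epimorphisms is a regular epimorphism. So, by Lemma \ref{subtr}(1), in a subtractive category regular epimorphisms $X\to X'$ and $Y\to Y'$ induce a regular epimorphism $X\flat Y\to X'\flat Y'$. Consequently
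\begin{equation}\label{eq:image}
f(K^A)=f(K)^B\qquad\text{for every regular epimorphism } f\colon A\to B.
\end{equation}

\begin{Proposition}\label{id}
A normal category $\C$ is ideal-determined if, and only if, every clot is a kernel. In this case $\C$ is subtractive.
\end{Proposition}
\begin{proof}
A clot $K\leq A$ is the image of the kernel $A\flat K$ along the split epimorphism $[1,k]$. Hence it is a kernel if A2 holds.

Suppose conversely that clots are kernels. Let $R$ be a reflexive relation on $T$, with projections $d$ and $c$, such that $(1,0)\in R$. Its zero class $c(\Ker d)$ is the kernel of some morphism $q$. Since $qc$ vanishes on $\Ker d$, and $d$ is a split epimorphism, A1 gives $qc=q'd$ for some $q'$. Reflexivity forces $q'=q$. Evaluating $qc=qd$ at $(1,0)$, we find $q=0$. Thus the zero class is all of $T$, that is, $(0,1)\in R$. So $\C$ is subtractive. By \eqref{eq:image}, the image of a kernel along a regular epimorphism is a clot, and hence a kernel.
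\end{proof}

\section{Commutators}

\subsection{Higgins' commutator}
Following \cite{MM}, let $X\diamond Y$ be the kernel of the canonical morphism $\Sigma\colon X+Y\to X\times Y$. Equivalently, it is the kernel of the restriction
$$\rho\colon X\flat Y\to Y$$
of $[0,1]$. Note that $\rho$ is split by the inclusion of $Y$. The \emph{commutator} of two subobjects $H$ and $K$ of $A$ is
$$[H,K]=[h,k](H\diamond K).$$
It is monotone in both variables, and it does not change when $A$ is replaced by a subobject containing $H$ and $K$. In $X+Y$ one has $[X,Y]=X\diamond Y$. For every morphism $f$ defined on $A$, functoriality of $\diamond$ gives
\begin{equation}\label{eq:comm}
f([H,K])\leq[f(H),f(K)].
\end{equation}
If $\C$ is subtractive, \eqref{eq:comm} is an equality: apply Lemma \ref{subtr}(1) to the regular epimorphism $H\flat K\to f(H)\flat f(K)$ and the split epimorphisms $\rho$. Finally, $A\diamond K\leq A\flat K$ gives
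\begin{equation}\label{eq:easy}
K\vee[A,K]\leq K^A.
\end{equation}
In particular every clot $K$, and so every kernel, contains $[A,K]$.

It is shown in \cite{MM} that, in an ideal-determined unital category, $[A,K]$ does not change when $K$ is replaced by its normal closure. Inside a coproduct, a statement of this kind holds with no hypothesis on $\C$. It is the key to what follows.

\begin{Lemma}\label{key}
If $X\leq H\leq X+Y$, then $[H,X\flat Y]=[H,Y]$.
\end{Lemma}
\begin{proof}
Put $E=X\flat Y$, and let $n\colon E\to X+Y$, $h\colon H\to X+Y$ and $u\colon X\to H$ be the inclusions. Consider
$$g=[\,i_H,\,(u+1_Y)n\,]\colon H+E\longrightarrow H+Y.$$
Composing with the coproduct injections, one checks that
$$[1,0]g=[1,0],\qquad [0,1]g=\rho\,[0,1],\qquad [h,i_Y]g=[h,n].$$
By the first two equalities, $g$ maps $H\diamond E$ into $H\diamond Y$. The third then gives $[H,E]\leq[H,Y]$. The other inequality holds because $Y\leq E$.
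\end{proof}

\subsection{The ideal-determined case}
The next proposition is the part of the criterion that survives in every ideal-determined category.

\begin{Proposition}\label{central}
Let $\C$ be ideal-determined, and let $K\leq A$.
\begin{enumerate}
\item If $[A,K]=0$, then $K$ is a kernel.
\item $[A,K]$ is a kernel. If $q$ is its cokernel, the normal closure of $K$ is $q^{-1}(q(K))$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) The realization $A\flat K\to A$ vanishes on $A\diamond K=\Ker\rho$. By A1 it has the form $\varphi\rho$, and composing with the section of $\rho$ gives $\varphi=k$. So $K$ is a clot, and Proposition \ref{id} applies.

(2) The first assertion follows from A2. Let $B$ be the codomain of $q$. Since $\C$ is subtractive, $[B,q(K)]=q([A,K])=0$. By (1), $q(K)$ is a kernel, and hence so is $q^{-1}(q(K))$. If $K\leq\Ker g$, then $[A,K]\leq\Ker g$ by \eqref{eq:easy}, so that $g=g'q$. As $g'$ vanishes on $q(K)$, we get $q^{-1}(q(K))\leq\Ker g$.
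\end{proof}

We call an object $B$ \emph{abelian} if $[B,B]=0$. We call it \emph{solvable} if $B^{(n)}=0$ for some $n$, where $B^{(0)}=B$ and $B^{(n+1)}=[B^{(n)},B^{(n)}]$.

\begin{Remark}\label{abelian}
In an ideal-determined category, the abelian objects are those admitting an internal abelian group structure. If $m$ is such a structure on $B$, then $[1,1]=m\Sigma$ vanishes on $B\diamond B$. Conversely, let $[B,B]=0$. By \eqref{eq:comm} every finite power $B^n$ is abelian, so all its subobjects are kernels. By Lemma \ref{subtr}(2) and induction, $B^n$ is the join of its $n$ axes. Hence $\Sigma\colon B+B\to B^2$ is the cokernel of $B\diamond B$, and $[1,1]=m\Sigma$ for some $m$. The commutative monoid laws for $m$ can be checked on the axes. Inverses exist by (S), applied to the relation formed by the pairs $(m(x,y),y)$.
\end{Remark}

\section{Normality via commutators}

We study the following property of $\C$.
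\begin{itemize}
\item[(C)] A subobject $K$ of an object $A$ is a kernel if, and only if, $[A,K]\leq K$.
\end{itemize}

\subsection{The case of groups}
For groups, (C) comes from the equality $aka^{-1}=(aka^{-1}k^{-1})k$. It shows that $A\flat K$ is generated by the kernel and the section of $\rho\colon A\flat K\to K$, which is an instance of protomodularity. Less than this is enough, because commutators of two conjugates of elements of $K$ also lie in $[A,K]$, and so they may be used as additional generators. Lemma \ref{key} allows us to use this observation in any category.

\subsection{The general case}

\begin{Theorem}\label{general}
For a pointed regular category $\C$ with finite coproducts, the following are equivalent:
\begin{itemize}
\item[(a)] a subobject $K\leq A$ is a clot if, and only if, $[A,K]\leq K$;
\item[(b)] $K^A=K\vee[A,K]$ for every subobject $K\leq A$;
\item[(c)] $X\flat Y=Y\vee[X+Y,Y]$ for all objects $X$ and $Y$.
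\end{itemize}
Property {\rm(C)} holds if, and only if, these conditions hold and every clot is a kernel.
\end{Theorem}
\begin{proof}
Clearly (b) implies (a).

Assume (a), and put $A=X+Y$ and $L=Y\vee[A,Y]$. By \eqref{eq:easy} and Lemma \ref{clots}(3), $L\leq Y^A=X\flat Y$. Lemma \ref{key} then gives
$$[A,L]\leq[A,X\flat Y]=[A,Y]\leq L.$$
So $L$ is a clot. As it contains $Y$, it contains $Y^A=X\flat Y$. This proves (c).

Assume (c), and let $f=[1,k]\colon A+K\to A$. By \eqref{eq:comm},
$$K^A=f(A\flat K)=f(K)\vee f([A+K,K])\leq K\vee[A,K].$$
Together with \eqref{eq:easy}, this gives (b).

For the last assertion, recall that kernels are clots, and that a clot $K$ contains $[A,K]$. Under (C) the three properties coincide, so (a) holds and clots are kernels. The converse is immediate.
\end{proof}

Consider now this weakening of protomodularity.
\begin{itemize}
\item[(W)] For every $r\colon A\to B$ with a section $s$, one has $A=\Ker r\vee s(B)\vee[A,A]$.
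\end{itemize}

\begin{Proposition}\label{weak}
Condition {\rm(W)} implies the conditions of Theorem \ref{general}, and these imply:
\begin{itemize}
\item[(d)] for every object $A$, each subobject of $A$ containing $[A,A]$ is a clot.
\end{itemize}
If $\C$ is subtractive, {\rm(d)} implies {\rm(W)}, so that all these conditions are equivalent.
\end{Proposition}
\begin{proof}
Assume (W), and put $A=X+Y$ and $E=X\flat Y$. Applying (W) to $\rho$, we get
$$E=(X\diamond Y)\vee Y\vee[E,E].$$
Here $X\diamond Y=[X,Y]\leq[A,Y]$, and $[E,E]\leq[A,E]=[A,Y]$ by Lemma \ref{key}. So $E\leq Y\vee[A,Y]\leq Y^A=E$, which is (c).

If $[A,A]\leq K$ then $[A,K]\leq K$, so (a) implies (d). Finally, under (d) the subobject $\Ker r\vee s(B)\vee[A,A]$ is a clot. If $\C$ is subtractive, it equals $A$ by Lemma \ref{subtr}(2).
\end{proof}

\subsection{Normal categories}

\begin{Theorem}\label{main}
For a normal category $\C$ with finite coproducts, the following are equivalent:
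\begin{itemize}
\item[(i)] a subobject $K\leq A$ is a kernel if, and only if, $[A,K]\leq K$;
\item[(ii)] every subobject $K\leq A$ has normal closure $K\vee[A,K]$;
\item[(iii)] $\C$ is ideal-determined, and each subobject of $A$ containing $[A,A]$ is a kernel, for every $A$;
\item[(iv)] $\C$ is ideal-determined and satisfies {\rm(W)};
\item[(v)] $\C$ is ideal-determined, and {\rm A3} holds whenever $B$ is abelian;
\item[(vi)] $\C$ is ideal-determined, and {\rm A3} holds whenever $B$ is solvable.
\end{itemize}
\end{Theorem}
\begin{proof}
A clot $K$ equals $K\vee[A,K]$, so each of (i) and (ii) implies that clots are kernels. By Proposition \ref{id}, under any of the six conditions $\C$ is ideal-determined and subtractive, and its clots are its kernels. Conditions (i), (ii), (iii) and (iv) then become (a), (b), (d) and (W). They are equivalent by Theorem \ref{general} and Proposition \ref{weak}. Clearly (vi) implies (v).

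(v)$\Rightarrow$(iii). Let $[A,A]\leq K\leq A$. By Proposition \ref{central}(2), $[A,A]$ is the kernel of its cokernel $q\colon A\to B$. We have $[B,B]=q([A,A])=0$. So $B$ is abelian, and $q(K)$ is a kernel by Proposition \ref{central}(1). By (v), $K$ is a kernel.

(iii)$\Rightarrow$(vi). We first prove the following claim by induction on $n$.
\begin{itemize}
\item[$(*)$] If $q\colon A\to B$ is a regular epimorphism, $B^{(n)}=0$, $\Ker q\leq K\leq A$ and $q(K)=B$, then $K=A$.
\end{itemize}
For $n=0$ we have $A=\Ker q\leq K$. For $n>0$, put $B'=[B,B]$ and $A'=q^{-1}(B')$. The subobject $K\cap A'$ contains $\Ker q$, and its image is $q(K)\cap B'=B'$. The inductive hypothesis, applied to $A'\to B'$, gives $A'\leq K$. By \eqref{eq:comm}, $[A,A]\leq A'\leq K$, so $K=\Ker g$ for some $g$ by (iii). By A1 we can write $g=g'q$, and $g'$ vanishes on $q(K)=B$. Hence $g=0$ and $K=A$.

Now let $q$ and $K$ be as in A3, with $B$ solvable. Then $q(K)$ is solvable too. Applying $(*)$ to $q^{-1}(q(K))\to q(K)$, we obtain $K=q^{-1}(q(K))$. This is a kernel because $q(K)$ is one.
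\end{proof}

A semi-abelian category satisfies (v), so we recover the theorem of \cite{MM} and the formula of \cite{HL} for the normal closure. A homological category is normal and satisfies (W) \cite{BB}. For such a category with finite coproducts, the theorem says that (C) is equivalent to A2, that is, to being semi-abelian; this is the converse obtained in \cite{HL}. In some cases the same converse holds without assuming protomodularity.

\begin{Corollary}
Let $\C$ be normal. Suppose that all its objects are solvable, or that it is a variety whose free algebra on one generator is solvable. Then $\C$ satisfies {\rm(C)} if, and only if, it is semi-abelian.
\end{Corollary}
\begin{proof}
Assume (C). In the first case (vi) gives all of A3. In the second, apply $(*)$ to the homomorphism of free algebras $r\colon F(x,y)\to F(y)$ sending $x$ and $y$ to $y$, and to the subalgebra generated by $y$ and $\Ker r$. We obtain an identity $x=\theta(y,d_1(x,y),\dots,d_n(x,y))$ with $d_i(y,y)=0$. Such terms characterize the pointed protomodular varieties \cite{BJ}, and these are semi-abelian.
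\end{proof}

\subsection{Varieties}
We use the fact that, in a subtractive variety, every clot is the zero class of a congruence \cite{AU,Ursini}.

\begin{Theorem}\label{terms}
A pointed variety is subtractive and satisfies {\rm(C)} if, and only if, it has ternary terms $e_1,\dots,e_n$ and an $(n+1)$-ary term $\theta$ such that
$$e_i(x,x,0)=0,\qquad e_i(0,0,z)=0,\qquad \theta\bigl(y,e_1(x,y,y),\dots,e_n(x,y,y)\bigr)=x.$$
In particular, a normal variety satisfies {\rm(C)} if, and only if, it has such terms.
\end{Theorem}
\begin{proof}
Suppose that the terms exist. Then $s(x,y)=\theta(0,e_1(x,y,0),\dots,e_n(x,y,0))$ satisfies $s(x,x)=0$ and $s(x,0)=x$. So the variety is subtractive, and it is enough to prove condition (b) of Theorem \ref{general}. Let $K\leq A$ and $a\in K^A$. Write $a=[1,k](u)$ with $u\in A\flat K$, and put $b=[0,1](u)\in K$. The element $e_i(u,i_K(b),i_A(b))$ of $A+K$ is sent by $[1,0]$ to $e_i(0,0,b)=0$, and by $[0,1]$ to $e_i(b,b,0)=0$. Hence its realization $e_i(a,b,b)$ lies in $[A,K]$, and
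$$a=\theta(b,e_1(a,b,b),\dots,e_n(a,b,b))\in K\vee[A,K].$$

Conversely, suppose that (C) holds and that $s$ is a subtraction term. Let $F=F(x,y)$. Let $M$ be the subalgebra of $F$ consisting of the elements $e(x,y,y)$, where $e$ ranges over the terms with $e(x,x,0)=0=e(0,0,z)$. Let $r\colon F\to F(y)$ send $x$ and $y$ to $y$. An element $d(x,y)$ of $\Ker r$ lies in $M$, as the choice $e(x,y,z)=d(x,y)$ shows. An element of $[F,F]$ has the form $c(x,y,x,y)$, where $c(x,y,0,0)=0=c(0,0,z,w)$. It also lies in $M$: take
$$e(x,y,z)=s\Bigl(c(x,y,x,y),\ s\bigl(c(y,y,y,y),\,c(y,y,z,z)\bigr)\Bigr).$$
By Proposition \ref{weak}, (W) holds, so $F$ is generated by $y$ and $M$. Writing $x$ in terms of these generators gives $\theta$ and the $e_i$.

The last assertion follows because a normal variety satisfying (C) is subtractive, by Theorem \ref{main} and Proposition \ref{id}.
\end{proof}

When the $e_i$ do not depend on their third variable, these are the identities of \cite{BJ}.

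\subsection{The relative criterion}
The stronger property established in \cite{HL} for semi-abelian categories is the following.
\begin{itemize}
\item[(R)] For subobjects $H$ and $K$ of any object, $K$ is a kernel in $H\vee K$ if, and only if, $[H,K]\leq K$.
\end{itemize}

\begin{Theorem}\label{relative}
A normal category with finite coproducts satisfies {\rm(R)} if, and only if, it is ideal-determined and
$$X\flat Y=Y\vee(X\diamond Y)$$
for all objects $X$ and $Y$. In this case the normal closure of $K$ in $H\vee K$ is $K\vee[H,K]$.
\end{Theorem}
\begin{proof}
Assume (R). Taking $H=A$ gives (C), so the category is ideal-determined by Theorem \ref{main}. Put $L=Y\vee(X\diamond Y)\leq X\flat Y$. By Lemma \ref{key},
$$[X,L]\leq[X,X\flat Y]=[X,Y]=X\diamond Y\leq L.$$
So $L$ is a kernel in $X\vee L=X+Y$. As it contains $Y$, it contains $X\flat Y$ by Lemma \ref{clots}.

Conversely, under the stated conditions $K\vee[H,K]$ is the image of the kernel $H\flat K$ along the regular epimorphism $H+K\to H\vee K$. It is therefore a kernel in $H\vee K$. By \eqref{eq:easy} it is contained in every kernel of $H\vee K$ that contains $K$. So it is the normal closure of $K$, and (R) follows.
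\end{proof}

\section{Examples}

\subsection{Categories satisfying the criterion}

\begin{Example}\label{perfect}
An ideal-determined category whose only abelian object is $0$ satisfies Theorem \ref{main}(v) trivially, and so it satisfies (C). This covers every congruence distributive ideal-determined variety. Indeed, for a non-zero internal abelian group $B$, the kernel congruences of the two projections and of the sum $B\times B\to B$ violate distributivity.
\end{Example}

\begin{Example}
In pointed sets, $X\diamond Y=0$ and every subobject is a kernel, so (C) holds. On the other hand (W) fails for the split epimorphism $\{0,a,b\}\to\{0,b\}$ sending $a$ and $b$ to $b$. Thus subtractivity cannot be omitted from the last assertion of Proposition \ref{weak}.
\end{Example}

\begin{Example}\label{BCK}
BCK-algebras $(A,-,0)$ form a pointed quasivariety, and hence a cocomplete regular category. We need the following facts \cite{IT76,IT78}. They satisfy
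$$x-x=0,\qquad x-0=x,\qquad 0-x=0,\qquad x-(x-(x-y))=x-y,$$
and $x-y=0=y-x$ implies $x=y$. A subset $K$ containing $0$ is a kernel if, and only if, $y\in K$ and $x-y\in K$ imply $x\in K$.

A homomorphism $f$ identifies $x$ and $y$ exactly when $x-y$ and $y-x$ lie in $\Ker f$, so the category is normal. Let $K\leq A$ be a clot containing $y$ and $x-y$. The element
$$i_A(x)-\bigl((i_A(x)-i_K(y))-i_K(x-y)\bigr)$$
lies in $A\flat K$ and its realization is $x$. So $x\in K$. Hence clots are kernels, and the category is ideal-determined by Proposition \ref{id}.

We show that (R) holds. In $X+Y$, put $L=Y\vee(X\diamond Y)$ and $N=\Ker[0,1]$. We claim that the set $L\cup N$ is a subalgebra. If $z\in N$, then $z-u\in N$ for every $u$. If $z,u\in L$, then $z-u\in L$. If $z\in L$ and $u\in N$, then $w=z-(z-u)$ is sent to $0$ by both $[1,0]$ and $[0,1]$. So $w\in X\diamond Y$, and $z-u=z-w\in L$. This proves the claim. Since $L\cup N$ contains $X$ and $Y$, it is all of $X+Y$. Intersecting with $X\flat Y$, we find $X\flat Y=L\cup(X\diamond Y)=L$, and Theorem \ref{relative} applies.

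This category is not unital, because the union of the two axes is a proper subalgebra of $\{0,1\}^2$. It is not exact either. By \cite{Wronski} some BCK-algebra has a congruence whose quotient is not a BCK-algebra, and such a congruence is not a kernel pair. The proof of (R) applies unchanged to every variety of BCK-algebras, for instance to the implicative ones.
\end{Example}

\subsection{Separating the classes}
Ideal-determined Mal'cev varieties that are not semi-abelian were found in \cite{JMTU}. We construct three such varieties, which behave differently with respect to (C) and (R).

Let $Q$ be either the group $\mathbb Z/2$ or a finite Boolean ring, with no unit in the signature. Let $S$ be a non-zero ideal of $Q$ (a subgroup, in the first case). Put
$$A=Q\times\{0,1\},\qquad I=\{0\}\times\{0,1\},\qquad K=I\cup(S\times\{0\}).$$
Let $\pi\colon A\to Q$ be the projection, and write $0$ for $(0,0)$. Call an operation $w\colon A^n\to A$ \emph{admissible} if
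\begin{itemize}
\item[-] $w(0,\dots,0)=0$ and $w(K^n)\subseteq K$;
\item[-] $w$ \emph{lifts} a term operation $\bar w$ of $Q$, that is, $\pi w=\bar w\pi^n$.
\end{itemize}
The admissible operations include the projections and are closed under composition. Equip $A$ with all of them, and let $\V(Q,S)$ be the pointed variety generated by $A$. Its identities are those of $A$. The set $K$ is a subalgebra, and $\pi$ is a homomorphism with kernel $I$ onto $Q$, equipped with the operations $\bar w$.

We shall repeatedly use an \emph{extension principle}. Fix a term operation $\bar w$ of $Q$, and suppose that $w$ is defined on a subset of $A^n$ and meets the above requirements there. Then $w$ becomes admissible if we set $w(a)=(\bar w(\pi a),0)$ at all other points.

\begin{Lemma}\label{family}
The variety $\V(Q,S)$ is Mal'cev, unital and ideal-determined, but not semi-abelian. The subalgebra $K$ is not a kernel in $A$.
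\end{Lemma}
\begin{proof}
By the extension principle, $x-y+z$ has an admissible lift $p$ with $p(x,y,y)=x=p(y,y,x)$. So the variety is Mal'cev, and therefore unital. Its reflexive relations are congruences, so its clots are kernels.

Put $d(x,y)=(\pi x-\pi y,\varepsilon)$, where $\varepsilon=1$ if $\pi x=\pi y$ and $x\neq y$, and $\varepsilon=0$ otherwise. This operation is admissible, and $d(x,y)=0$ exactly when $x=y$. Hence the requirements
$$u(x,y,0)=y,\qquad u(x,y,d(x,y))=x$$
are consistent, and they extend to an admissible lift $u$ of $(x,y,z)\mapsto y+z$. These identities, with $d(x,x)=0$, show that a homomorphism in the variety identifies $x$ and $y$ if, and only if, it sends $d(x,y)$ to $0$. So the variety is normal, and it is ideal-determined by Proposition \ref{id}.

Choose $a\neq0$ in $S$. Both $(a,0)$ and $d((a,1),(a,0))=(0,1)$ lie in $K$. A homomorphism vanishing on $K$ therefore vanishes on $(a,1)$, which is not in $K$. So $K$ is not a kernel. Since $\Ker\pi\leq K$ and $\pi(K)=S$ is a kernel in $Q$, axiom A3 fails.
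\end{proof}

\begin{Theorem}\label{strict}\leavevmode
\begin{enumerate}
\item For the group $Q=S=\mathbb Z/2$, the variety $\V(Q,S)$ does not satisfy {\rm(C)}.
\item For the ring $Q=\F_2\times\F_2$ and $S=\F_2\times0$, it satisfies {\rm(C)} but not {\rm(R)}.
\item For the ring $Q=S=\F_2$, it satisfies {\rm(R)}, although it is not semi-abelian.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The sum $Q\times Q\to Q$ is a homomorphism in the variety, so $[Q,Q]=0$. By \eqref{eq:comm}, $[A,K]\leq I\leq K$. But $K$ is not a kernel.

(2) The product of $Q$ has an admissible lift $c$ with $c(x,x)=x$ and $c(x,0)=0=c(0,x)$. In any algebra $B$ of the variety, $b=c(b,b)\in[B,B]$ for all $b\in B$. So (C) holds by Example \ref{perfect}.

Let $H=\pi^{-1}(0\times\F_2)$. The sum $\pi(H)\times\pi(K)\to Q$ is a ring homomorphism, and hence a homomorphism in the variety. Its composite with $\Sigma$ is the realization map, so $[\pi(H),\pi(K)]=0$. Therefore $[H,K]\leq I\leq K$. Now take $a=((1,0),0)\in K$ and $b=((0,1),0)\in H$. The elements $\pi a$ and $\pi b$ generate $Q$, and $(a,b)\notin K^2$. By the extension principle, every element of $A$ is $w(a,b)$ for some admissible $w$. Thus $H\vee K=A$, and (R) fails.

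(3) Here $(1,1)$ is the only element of $A$ outside $K$, and the term operations of $Q$ are all the functions $\F_2^n\to\F_2$ that preserve $0$. Put $s(x,y)=p(x,y,0)$.

Let $t(\vec x,\vec y)$ be an admissible operation with $t(\vec x,\vec 0)=0$. List as $c_1,\dots,c_N$ all the admissible operations $c(\vec x,\vec y)$ with $c(\vec x,\vec 0)=0=c(\vec 0,\vec y)$, starting with $c_1=s(t(\vec x,\vec y),t(\vec 0,\vec y))$. We claim that there is an admissible $\theta$ such that
\begin{equation}\label{eq:theta}
t(\vec x,\vec y)=\theta\bigl(\Phi(\vec x,\vec y)\bigr),\qquad\text{where }\ \Phi(\vec x,\vec y)=\bigl(\vec y,c_1(\vec x,\vec y),\dots,c_N(\vec x,\vec y)\bigr).
\end{equation}
We use \eqref{eq:theta} to define $\theta$ on the image of $\Phi$, and check the hypotheses of the extension principle.
\begin{itemize}
\item \emph{$\theta$ is well defined.} Suppose $\Phi(\vec x,\vec y)=\Phi(\vec x\,',\vec y)$. If $\vec y=\vec 0$, both values of $t$ are $0$. If $\vec y\neq\vec 0$, we show that $\vec x=\vec x\,'$. Otherwise we may assume $\vec x\neq\vec 0$. The operation with value $(0,1)$ at $(\vec x,\vec y)$ and $0$ elsewhere is then one of the $c_j$, and it distinguishes the two points.
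\item \emph{$\theta$ preserves $0$.} If $\Phi(\vec x,\vec y)$ is zero, then $\vec y=\vec 0$, so $t(\vec x,\vec y)=0$.
\item \emph{$\theta$ lifts a term operation}, namely $\bar\theta(\vec y,\vec z)=\bar t(\vec 0,\vec y)+z_1$, by the choice of $c_1$.
\item \emph{$\theta$ preserves $K$.} Suppose that all entries of $\Phi(\vec x,\vec y)$ lie in $K$, while $t(\vec x,\vec y)=(1,1)$. Since $t$ preserves $K$, some entry of $\vec x$ is $(1,1)$, so $\pi\vec x\neq\vec 0$. Since $\bar t(\pi\vec x,\pi\vec y)=1$, also $\pi\vec y\neq\vec 0$. Lift the characteristic function of the point $(\pi\vec x,\pi\vec y)$ by the extension principle, prescribing only the value $(1,1)$ at $(\vec x,\vec y)$. The result vanishes whenever either block of variables is zero, so it is one of the $c_j$. Its value at $(\vec x,\vec y)$ is outside $K$, a contradiction.
\end{itemize}
This proves the claim, and \eqref{eq:theta} is an identity of the variety.

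Now let $X$ and $Y$ be arbitrary algebras in the variety, and let $z\in X\flat Y$. Write $z=t'(\vec a,\vec b)$ with $\vec a$ in $X$ and $\vec b$ in $Y$, so that $t'(\vec a,\vec 0)=0$. The operation $t(\vec x,\vec y)=s(t'(\vec x,\vec y),t'(\vec x,\vec 0))$ satisfies $t(\vec x,\vec 0)=0$ and $t(\vec a,\vec b)=z$. Each $c_j(\vec a,\vec b)$ lies in $X\diamond Y$, so \eqref{eq:theta} gives $z\in Y\vee(X\diamond Y)$. Theorem \ref{relative} yields (R).
\end{proof}

\begin{Remark}
The algebra $A$ in (1) has four elements, and this is the minimum. If $K$ contains $[A,K]$ and is not a kernel, in an ideal-determined variety, then the inclusions $0<[A,K]<K<A$ are all strict by Proposition \ref{central}.
\end{Remark}

\begin{Remark}
There is no analogue of Theorem \ref{terms} for (R). In (2), identify $A$ with $\{0,1\}^3$. The coordinatewise Boolean difference is admissible, since it lifts $x+xy$ and $K$ is a down-set. So the variety in (2) has a term satisfying all the identities of implicative BCK-algebras. These satisfy (R) by Example \ref{BCK}, while the variety in (2) does not. Hence (R) is not a Mal'cev condition, even among ideal-determined varieties.
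\end{Remark}

The table below collects what must be added to A1 and A2 in order to obtain each property. Each line implies the next, and by Theorem \ref{strict} none of these implications can be reversed.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
\textsc{Property} & \textsc{Additional condition}\\ \hline
semi-abelian & $A=\Ker r\vee s(B)$ for all split epimorphisms\\
relative criterion (R) & $A=\Ker r\vee s(B)$ for the split epimorphisms $\rho\colon X\flat Y\to Y$\\
criterion (C) & $A=\Ker r\vee s(B)\vee[A,A]$ for all split epimorphisms\\
ideal-determined & none\\ \hline
\end{tabular}
\end{center}

\end{document}
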